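\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{The optimal redundancy of a hazy environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An environment that starts out mixed, or \emph{hazy}, is a poorer witness of a decohering system than a pure one. Here we find the best it can do when its parts may be correlated and may interact. For $N$ qubits with entropy $h$ per qubit, no purely decohering evolution gives a redundancy above $N\ln(1/h)/\ln(1/\delta)$, to leading order at large $N$ and small information deficit $\delta$. For a qubit system this value is attainable from every product state of the environment. It exceeds the optimum for identically prepared, independently coupled spins by a factor between $1/\ln2$ and $2$. When the two branches of the environment differ by single-qubit rotations, we obtain the entire optimal partial information plot: on average, $m$ qubits supply at most the fraction $1-h^m$ of the missing information, up to an error controlled by $m/N$ alone.
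\end{abstract}

\maketitle

Observers agree about the classical world even though they rarely interact with the objects they describe. Decoherence explains why only certain pointer states of those objects survive \cite{Zurek03}. Quantum Darwinism explains the agreement: the environment holds many records of the pointer states, and each observer reads a different one \cite{Ollivier04,Blume05,Zurek09}. Writing a record requires room in the environment, however, and in real environments much of that room is already taken up by entropy.

Zwolak, Quan, and Zurek \cite{ZQZ09,ZQZ10} showed that redundancy survives such haziness. In their model of identical, independent spins of entropy $h$, it falls in proportion to $1-h$ as $h\to1$. The quantum Chernoff information later supplied an asymptotic estimate for general independent subsystems \cite{ZRZ14,ZRZ16,Zwolak22}, and the role of their initial coherence and alignment has since been examined further \cite{Gu26,Lasek26}. Interactions inside the environment can destroy redundancy \cite{Riedel12} or sustain it \cite{Cao26}. For general unitaries, thermal environments are known to preclude perfect broadcasting and to limit the agreement of observers who hold prescribed fragments \cite{Debarba24,Candeloro25}. These results leave open how much a typical fragment can reveal when only the entropy of the environment is given. We answer this question here. The dependence on $1-h$ turns out to be the high-entropy limit of a sharp bound that needs no independence assumption.

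Consider a qubit $\Sy$ whose pointer observable $X$ takes the values $s=0,1$ with probabilities $p_s>0$. Its missing information is $H_\Sy=H_2(p_0)$, where $H_2$ is the binary entropy. All entropies are in bits. The environment $\E$ has $N$ subsystems of dimension $d$. It starts uncorrelated with $\Sy$, in an \emph{arbitrary} state $\rho$ of haziness $h=H(\rho)/N$. For a state $\sigma$ of $n$ subsystems we define the negentropy, and its value for $\E$, by
\begin{equation}
K(\sigma)=n\log_2d-H(\sigma),\qquad K\equiv K(\rho)=N\nu .
\end{equation}
Thus $\nu=1-h$ for qubits. A purely decohering evolution $\sum_s\proj{s}\otimes U_s$ creates the branches $\rho_s=U_s\rho U_s^\dagger$, where the $U_s$ are any unitaries on $\E$. The pointer information in a fragment $\F$ is the Holevo quantity \cite{ZZ13,ZRZ14}
\begin{equation}
\chi(\F)=H\Big(\sum_sp_s\rho_{\F|s}\Big)-\sum_sp_sH(\rho_{\F|s})=H_\Sy-H(X|\F).
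\end{equation}
Under good decoherence it equals the mutual information $I(\Sy:\F)$, and for independent spins it is the entropy increase $H_\F(t)-H_\F(0)$ of Ref.~\cite{ZQZ09}. Let $\Delta_m$ be the average of $H(X|\F)$ over all fragments of $m$ subsystems, and let $f=m/N$. The redundancy is $R_\delta=N/m_\delta$, where $m_\delta$ is the least $m$ with $\Delta_m\le\delta H_\Sy$.

We prove three statements, each valid for all $N$, $m$, and $h$. Throughout, $C$ denotes constants that depend only on $d$, and $x_+=\max(x,0)$. The first concerns \emph{locally related} branches, meaning that $\rho_1=V\rho_0V^\dagger$ for a product unitary $V=\bigotimes_kV_k$. For these, and for every $d$,
\begin{equation}
\Delta_m\ \ge\ H_\Sy(1-\nu)_+^m-Cf^{1/6}.
\label{eq:local}
\end{equation}
Branches are locally related whenever $\Sy$ couples to noninteracting subsystems one by one, whatever the couplings, fields, and initial correlations. They are also locally related for interacting Hamiltonians $\sigma^z_\Sy\otimes\mathbf B+\mathbf H_\E$ if a product unitary reverses the sign of $\mathbf B$ while preserving $\mathbf H_\E$ and $\rho$.

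The second statement places no condition on the evolution. For $d=2$ and \emph{all} $\rho$, $U_0$, and $U_1$,
\begin{equation}
L(\Delta_m)\ \ge\ H_\Sy h^m-Cf^{1/6},\qquad L(x)\equiv x\ln(e/x).
\label{eq:general}
\end{equation}
The function $L$ is increasing and concave on $[0,1]$, with $L(0)=0$.

The third statement is that the limit can be reached. For even $d$ and every product state $\rho$, there is an evolution with locally related branches such that, for all $m$,
\begin{equation}
\Delta_m\ \le\ H_\Sy(1-\nu)_+^m+Cf^{1/6}.
\label{eq:attain}
\end{equation}
We derive the lower bounds for one subsystem, then for product branches, and then for correlated branches. A solvable model will give Eq.~\eqref{eq:attain}.

One subsystem is never more informative than a classical record with the same spectra. Let $\sigma_0$ and $\sigma_1$ be its conditional states. Let $\lambda$, in decreasing order, and $\mu$, in increasing order, be their respective spectra, or any distributions on $d$ letters that majorize those spectra. We claim that some channel takes $\lambda$ to $\sigma_0$ and $\mu$ to $\sigma_1$.

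To see this, put $\tau=\sigma_0+\sigma_1$ and let $\ket{e_i}$ be an eigenbasis of $\tau^{-1/2}\sigma_0\tau^{-1/2}$ on the support of $\tau$, as in Matsumoto's reverse test \cite{Matsumoto13}. The unit vectors $\ket{v_i}\propto\tau^{1/2}\ket{e_i}$ give
\begin{equation}
\sigma_0=\sum_{i=1}^dP_i\proj{v_i},\qquad \sigma_1=\sum_{i=1}^dP'_i\proj{v_i},
\end{equation}
where the distributions $P$ and $P'$ are padded with zeros if necessary. If $\Pi_J$ projects on the span of the $\ket{v_i}$ with $i\in J$, then $P(J)\le\tr\,\Pi_J\sigma_0\le\sum_{i\le|J|}\lambda_i$. Hence $\lambda$ majorizes $P$, and likewise $\mu$ majorizes $P'$ (cf.\ Ref.~\cite{Nielsen00}). For $\gamma>0$ and $J=\{i:\gamma P_i\le P'_i\}$ it follows that
\begin{equation}
\sum_i\min(\gamma P_i,P'_i)=\gamma P(J)+P'(J^c)
\ge\gamma\sum_{i>d-|J|}\lambda_i+\sum_{i\le d-|J|}\mu_i
\ge\sum_i\min(\gamma\lambda_i,\mu_i).
\end{equation}
By Blackwell's theorem \cite{Blackwell53}, this inequality for all $\gamma$ is equivalent to the existence of a stochastic map taking $(\lambda,\mu)$ to $(P,P')$. Preparing $\ket{v_i}$ on outcome $i$ completes the channel.

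We next bound what a classical record $Y$, distributed as $\lambda$ or $\mu$, can teach an observer who has any prior for $X$. Suppose first that both are the spectrum of $\sigma_0$. The letters $i$ and $d+1-i$ then form a binary symmetric channel with some error probability $a_i$, selected with a probability $w_i$ that does not depend on $X$. A middle letter counts as $a_i=1/2$. The function
\begin{equation}
\phi(r)=1-H_2\Big(\frac{1-r}{2}\Big)=\sum_{j\ge1}\frac{r^{2j}}{2j(2j-1)\ln2}
\end{equation}
has positive coefficients that sum to one, so Chebyshev's sum inequality gives $\phi(rr')\ge\phi(r)\phi(r')$ on $[0,1]^2$. With prior bias $r$ and channel bias $r'$, the entropy that remains is $1-\phi(r)-\phi(r')+\phi(rr')\ge[1-\phi(r)][1-\phi(r')]$. This is the erasure bound of classical information combining \cite{Land05,Sutskover05}. Moreover, $1-\sum_iw_iH_2(a_i)$ is the mutual information for an unbiased prior, which is at most $\log_2d-H(\lambda)$. Therefore
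\begin{equation}
H(X|Y)\ge[1-K(\sigma_0)]\,H(X).
\label{eq:onesym}
\end{equation}

A general evolution can leave a qubit with different spectra in the two branches, $\lambda=(1-a,a)$ and $\mu=(b,1-b)$ with $a,b\le1/2$. For this case we use another measure of the observer's uncertainty. For weights $u$ and $v$ of the two pointer values, define
\begin{equation}
\Psi(u,v)=\min(u,v)\Big(2+|\ell|+\frac{\ell^2}{6}\Big),\qquad\ell=\ln\frac uv ,
\end{equation}
with $\Psi=0$ if $uv=0$. Since $\Psi$ is homogeneous, its expected value on the posterior, starting from the prior $(u,v)$, is
\begin{equation}
\Phi(a,b)=\Psi\big(u(1-a),vb\big)+\Psi\big(ua,v(1-b)\big).
\end{equation}
We will show that there are numbers $\alpha_*,\beta_*\ge0$, depending only on the prior, such that
\begin{equation}
\Phi(a,b)\ge\alpha_*H_2(a)+\beta_*H_2(b),\qquad\alpha_*+\beta_*=\Psi(u,v).
\label{eq:oneasym}
\end{equation}

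By continuity we may take $u,v,a,b>0$. Differentiation gives $\partial_v\Psi=g(\ell)$ and $\partial_u\Psi=g(-\ell)$, where
\begin{equation}
g(\ell)=\begin{cases}1+2\ell/3+\ell^2/6,&\ell\ge0,\\ e^\ell(1-\ell/3),&\ell\le0.\end{cases}
\end{equation}
This function is twice continuously differentiable, and $g'>0$. Its third derivative is zero for $\ell>0$ and $-\ell e^\ell/3$ for $\ell<0$, so $g'$ is convex. These two properties are the reason for our choice of $\Psi$. With $\ell_+=\ell+\ln[(1-a)/b]$ and $\ell_-=\ell+\ln[a/(1-b)]$,
\begin{equation}
\partial_a\Phi=u\,[g(-\ell_-)-g(-\ell_+)],\qquad
\partial_b\Phi=v\,[g(\ell_+)-g(\ell_-)].
\end{equation}
Both derivatives are nonnegative, and $\partial_b\Phi$ decreases with $a$. Define $\alpha(a)=\int_0^a(\partial_a\Phi)(c,c)\,dc$ and $\beta(b)=\int_0^b(\partial_b\Phi)(c,c)\,dc$, as one does for the potentials of one-dimensional optimal transport. Then $\alpha(c)+\beta(c)=\Phi(c,c)$. For either ordering of $a$ and $b$, the monotonicity of $\partial_b\Phi$ gives
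\begin{equation}
\Phi(a,b)=\Phi(a,a)+\int_a^b(\partial_b\Phi)(a,c)\,dc
\ge\Phi(a,a)+\int_a^b(\partial_b\Phi)(c,c)\,dc=\alpha(a)+\beta(b).
\end{equation}
At $a=b=c$ we have $\ell_\pm=\ell\pm\zeta$, with $\zeta=\ln[(1-c)/c]=H_2'(c)\ln2$. Consequently,
\begin{equation}
\frac{\beta'(c)}{H_2'(c)}=(2v\ln2)\,\frac1{2\zeta}\int_{\ell-\zeta}^{\ell+\zeta}g'(x)\,dx .
\end{equation}
The average of a convex function over a centered interval is nondecreasing in the width, so this ratio is nonincreasing in $c$. Thus $\beta$ is a concave function of $H_2(c)$ that vanishes at zero, and $\beta(c)\ge\beta(1/2)H_2(c)$. The same argument, centered at $-\ell$, applies to $\alpha$. Since $\Phi(1/2,1/2)=\Psi(u,v)$, Eq.~\eqref{eq:oneasym} holds with $\alpha_*=\alpha(1/2)$ and $\beta_*=\beta(1/2)$.

The new measure stays close to the entropy. For $u+v=1$,
\begin{equation}
H_2(v)\le\Psi(u,v)\le L\big(H_2(v)\big).
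\label{eq:compare}
\end{equation}
It suffices to check this for $v\le1/2$. The left inequality is Eq.~\eqref{eq:oneasym} for an unbiased prior and $a=b=v$. For the right one, $H_2(v)/v$ equals $2$ at $\ell=0$, and its derivative with respect to $\ell$ is $e^\ell\log_2(1+e^{-\ell})\ge1$. So $H_2(v)\ge v(2+\ell)$, and
\begin{equation}
\frac{\Psi(u,v)}{H_2(v)}\le1+\frac{\ell^2}{6(2+\ell)}\le1+\ln\cosh\frac\ell2\le1+\ln\frac1{H_2(v)} .
\end{equation}
The middle step follows by integrating $\tanh(x/2)\ge x/(2+x)\ge x/(2+\ell)$ over $0\le x\le\ell$. The last step is $H_2(v)\le2\sqrt{uv}$, a consequence of Tops{\o}e's bounds \cite{Topsoe01}
\begin{equation}
4uv\le H_2(v)\le(4uv)^{1/\ln4}.
\label{eq:topsoe}
\end{equation}

Now let both branches be product states of $n>m$ subsystems, each branch having negentropy at most $\kappa$. Replacing every subsystem by its classical record can only lower $H(X|\F)$, by data processing. Let the observer read a random fragment one record at a time. Whatever has been seen so far, the next subsystem is uniformly distributed over the unread ones. Its mean negentropy in each branch is therefore at most $\kappa/(n-m)$.

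If the spectra in the two branches agree, Eq.~\eqref{eq:onesym} shows that each reading preserves, on average, at least the fraction $[1-\kappa/(n-m)]_+$ of the posterior entropy. For qubits with arbitrary spectra, Eq.~\eqref{eq:oneasym} shows the same for $\Psi$. After $m$ readings we obtain
\begin{equation}
\left.\begin{array}{ll}\Delta_m&\text{(equal spectra)}\\[2pt] L(\Delta_m)&\text{(qubits)}\end{array}\right\}
\ \ge\ H_\Sy\Big(1-\frac{\kappa}{n-m}\Big)_+^m ,
\label{eq:product}
\end{equation}
where the second line also uses Eq.~\eqref{eq:compare} and the concavity of $L$.

To treat correlated branches, we condition on measurements of a few other subsystems. This device is known from correlation rounding and de Finetti theorems \cite{RT12,BH16}, and it has been used to derive objectivity of observables \cite{BPH15}. We need a version whose error depends on the negentropy of a fragment and not on its dimension, because useful fragments become arbitrarily large as $\nu\to0$.

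Fix a finite, informationally complete measurement on one subsystem, with positive definite elements $M_y$. Let $B$ be one subsystem, $Y$ its outcome, and $A$ any other collection of subsystems. We first show that, in every state $\omega_{AB}$ and for $0<\epsilon\le1/2$,
\begin{equation}
I(A:B)\le C\big[\epsilon^{-1}I(A:Y)+\epsilon\ln(1/\epsilon)\,K(\omega_B)\big].
\label{eq:reverse}
\end{equation}
Two known tools enter. One is the quadratic form $Q_\sigma(Z)=\int_0^\infty\tr[Z(\sigma+x)^{-1}Z(\sigma+x)^{-1}]\,dx$. It obeys $Q_\tau\le cQ_\sigma$ whenever $\sigma\le c\tau$, and it represents the relative entropy as \cite{Gao22}
\begin{equation}
D(\sigma+Z\|\sigma)\ln2=\int_0^1(1-x)\,Q_{\sigma+xZ}(Z)\,dx .
\label{eq:BKM}
\end{equation}
The other is continuity of conditional entropy \cite{Winter16}. If two states are at trace distance at most $\epsilon$, their values of $H(B|A)$ differ by at most
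\begin{equation}
2\epsilon\log_2\dim B+(1+\epsilon)H_2\big(\epsilon/(1+\epsilon)\big).
\label{eq:AFW}
\end{equation}
This expression is concave in $\epsilon$ and independent of the size of $A$.

Restrict $A$ to the support of $\omega_A$, and put $Z=\omega_{AB}-\omega_A\otimes\omega_B$ and $Z_y=\tr_B(ZM_y)$. After the measurement, each block of the joint state and each block of the product of its marginals is at most $\omega_A$. Equation~\eqref{eq:BKM} then gives $I(A:Y)\ln2\ge\frac12\sum_yQ_{\omega_A}(Z_y)$. Informational completeness gives $Z=\sum_yZ_y\otimes\tilde M_y$ for fixed Hermitian $\tilde M_y$, so the Cauchy--Schwarz inequality yields $Q_{\omega_A\otimes\openone}(Z)\le C\,I(A:Y)$. In the other direction, inserting $\sigma+xZ\ge(1-x)\sigma$ in Eq.~\eqref{eq:BKM} gives
\begin{equation}
I(A:B)\ln2\le Q_{\omega_A\otimes\omega_B}(Z)\le Q_{\omega_A\otimes\openone}(Z)/\lambda_{\min}(\omega_B).
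\label{eq:upperQ}
\end{equation}
This proves Eq.~\eqref{eq:reverse} if the least eigenvalue $\lambda_{\min}(\omega_B)$ is at least $1/(2d)$. Otherwise, Pinsker's inequality gives $K(\omega_B)\ge1/(2d^2)$. We then apply Eq.~\eqref{eq:upperQ} to $(1-\epsilon)\omega_{AB}+\epsilon\,\omega_A\otimes\openone/d$. In this state $Z$ is replaced by $(1-\epsilon)Z$ and $\lambda_{\min}\ge\epsilon/d$. By Eq.~\eqref{eq:AFW}, its mutual information differs from the original by at most $C\epsilon\ln(1/\epsilon)$. Equation~\eqref{eq:reverse} follows again.

By enlarging $C$, we may assume in Eqs.~\eqref{eq:local}--\eqref{eq:attain} that $f$ is below any fixed threshold. Put $\Lambda=\ln(1/f)$ and $T=\lceil f^{1/5}N\rceil$, so that $T+m\le N/2$. Draw $t$ uniformly from $\{0,\dots,T-1\}$, then a random set $\G$ of $t$ subsystems, and then $\F$ at random from the rest. Overall, $\F$ is a uniformly random fragment. For any state $\omega$ of $\E$, let $\omega^y$ be the state of $\E\setminus\G$ after each subsystem of $\G$ is measured, $y$ now denoting the string of outcomes. We claim that
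\begin{equation}
\avg{K(\omega^y)}\le K(\omega),\qquad
\Big\langle D\Big(\omega^y_\F\,\Big\|\bigotimes_{k\in\F}\omega_k^y\Big)\Big\rangle\le Cf^{2/5}\Lambda\,[fK(\omega)] .
\label{eq:pin}
\end{equation}

The first inequality holds for any fixed measured set, since $\avg{H(\omega^y)}\ge H(\E\setminus\G\,|\,\G)\ge H(\omega)-t\log_2d$. For the second, recall that strong subadditivity makes the average entropy of $j$ subsystems concave in $j$. A random set of $j$ out of $n$ subsystems therefore holds, on average, at most the fraction $j/n$ of their negentropy.

The relative entropy in Eq.~\eqref{eq:pin} equals $\sum_{j=1}^{m-1}I(A_j:B_j)$, evaluated in $\omega^y$. Here $A_j$ comprises the first $j$ members of $\F$ in a random order, and $B_j$ is the next member. Let $Y_1,\dots,Y_T$ be the outcomes on a random sequence of distinct subsystems outside $A_j$. The chain rule gives
\begin{equation}
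\sum_{t=0}^{T-1}\avg{I(A_j:Y_{t+1}|Y_1\cdots Y_t)}
\le\avg{j\log_2d-H(A_j|Y_1\cdots Y_T)}\le\frac{jK(\omega)}{N-T}.
\end{equation}
The left side is $T$ times the average of the term $I(A:Y)$ that appears when Eq.~\eqref{eq:reverse} is applied to $I(A_j:B_j)$. Also $\langle K(\omega^y_{B_j})\rangle\le K(\omega)/(N-T)$. Summing over $j$ bounds the average relative entropy by
\begin{equation}
C\,\frac{mK(\omega)}{N-T}\Big[\frac{m}{\epsilon T}+\epsilon\ln\frac1\epsilon\Big].
\end{equation}
The choice $\epsilon=f^{2/5}$ proves Eq.~\eqref{eq:pin}.

We can now finish the lower bounds. If $fK>\Lambda$, then $(1-\nu)_+^m\le e^{-fK}<f$ and there is nothing to prove, so assume $fK\le\Lambda$. For each $\G$ we will write the branches on $\E\setminus\G$ as mixtures $\sum_zq_z\rho_s^z$, with weights $q_z$ that \emph{do not depend on $s$}. The components will satisfy, for both $s$,
\begin{equation}
K(\rho_s^z)\le\kappa_z,\qquad\avg{\kappa_z}\le K+C\Lambda,\qquad
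\Big\langle D\Big(\rho^z_{\F|s}\Big\|\bigotimes_{k\in\F}\rho^z_{k|s}\Big)\Big\rangle\le Cf^{2/5}\Lambda^2 .
\label{eq:decomp}
\end{equation}
For locally related branches, take $\omega=\rho_0$, $z=y$, $\rho_0^z=\omega^y$, and $\kappa_z=K(\omega^y)$. Let $\rho_1^z$ be $\omega^y$ rotated by the $V_k$. Then Eq.~\eqref{eq:pin} gives Eq.~\eqref{eq:decomp}, and each subsystem has the same spectrum in $\rho_0^z$ and $\rho_1^z$.

For general qubit branches we use the fact that both have the spectrum of $\rho$. Group its nonzero eigenvalues $\eta$ according to $j=\lceil N+\log_2\eta\rceil_+$. This gives $\rho=\sum_jw_j\rho^j$, with normalized states $\rho^j\le2^{K_j-N}\openone$ and $K_j=j-\log_2w_j$. The mean of $N+\log_2\eta$ is $K$. Its negative part has mean below one, because each of at most $2^N$ eigenvalues contributes at most $2^{-N}(\log_2e)/e$. Hence $\avg j\le K+2$. A distribution on the nonnegative integers has entropy at most $\log_2[e(\avg j+1)]$, and $K\le\Lambda/f$, so
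\begin{equation}
\avg{K_j}\le K+4+\log_2(K+3)\le K+C\Lambda .
\label{eq:Kj}
\end{equation}

Given $j$, measure $\G$ in the state $U_s\rho^jU_s^\dagger$, drawing the outcomes $y_0$ and $y_1$ independently with their probabilities $q(y_s|j,s)$. Let $z=(j,y_0,y_1)$, and let $\rho_s^z$ be the corresponding conditional state. If $\pi(y)$ is the outcome distribution for maximally mixed $\G$, the operator bound on $\rho^j$ implies
\begin{equation}
\rho_s^z\le2^{K_j-(N-t)}\,r_s\openone,\qquad r_s=\pi(y_s)/q(y_s|j,s).
\end{equation}
We may therefore take $\kappa_z=K_j+\log_2(r_0+r_1)$. Each $r_s$ has mean one, so $\avg{\kappa_z}\le\avg{K_j}+1$ by Jensen's inequality. Since $K(\rho^j)\le K_j$, Eqs.~\eqref{eq:pin} and \eqref{eq:Kj} give the last part of Eq.~\eqref{eq:decomp} as well.

In either case, revealing $z$ to the observer cannot increase $H(X|\F)$, and it leaves the prior unchanged. Next replace each $\rho_s^z$ by the product of its marginals, which does not increase its negentropy. Call the resulting fragment average $\Delta_m^z$. By Pinsker's inequality, the state of $X\F$ moves by a mean trace distance of at most $Cf^{1/5}\Lambda$. Equation~\eqref{eq:AFW} then gives
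\begin{equation}
\Delta_m\ge\avg{\Delta_m^z}-Cf^{1/5}\Lambda^2,\qquad
L(\Delta_m)\ge\avg{L(\Delta_m^z)}-Cf^{1/5}\Lambda^3 .
\end{equation}
The second inequality follows from the first because $L$ is increasing, concave, and subadditive. Now apply Eq.~\eqref{eq:product} to each $\Delta_m^z$, with $n=N-t$. The function $(1-x)_+^m$ is convex and nonincreasing, with Lipschitz constant $m$ for $x\ge0$, so
\begin{equation}
\Big\langle\Big(1-\frac{\kappa_z}{N-t-m}\Big)_+^m\Big\rangle
\ge\Big(1-\frac{K+C\Lambda}{N-T-m}\Big)_+^m\ge(1-\nu)_+^m-Cf^{1/5}\Lambda .
\end{equation}
As $f^{1/5}\Lambda^3\le Cf^{1/6}$, this proves Eqs.~\eqref{eq:local} and \eqref{eq:general}.

A solvable model attains the limit. It uses the coupling of Ref.~\cite{ZQZ09},
\begin{equation}
\mathbf H_{\Sy\E}=\frac12\sum_{k=1}^N\sigma_\Sy^z\sigma_k^z ,
\label{eq:Ham}
\end{equation}
for a time $\pi/2$. For even $d>2$, $\sigma_k^z$ acts on a qubit factor of subsystem $k$. Before the coupling acts, the environment undergoes an internal unitary $W$ that concentrates its purity, as in data compression and algorithmic cooling \cite{Schumacher95,SV99}. No entropy leaves $\E$, and the branches are locally related.

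To construct $W$, draw an eigenvalue $\eta$ of the product state $\rho$ with probability $\eta$. Then $\log_2(d^N\eta)$ is a sum of independent terms and has mean $K$. Its variance is at most $CK$, since $x\ln^2x\le C(x\ln x-x+1)$ on $[0,d]$. By Chebyshev's inequality, the eigenvalues $\eta\ge d^{-N}2^{K-K^{2/3}}$ carry all but a weight $\epsilon\le CK^{-1/3}$. Their number is at most $d^N2^{-N_*}$, where
\begin{equation}
N_*=\min\big(N,\lfloor K-K^{2/3}\rfloor_+\big).
\end{equation}
Let $W$ map their eigenvectors into the subspace in which the qubit factors of the first $N_*$ subsystems are all in $\ket+=(\ket0+\ket1)/\sqrt2$. Equation~\eqref{eq:Ham} turns $\ket+$ into opposite $\sigma^y$ eigenstates in the two branches. Any one of these subsystems thus reveals $X$ with error probability at most $\epsilon$. For $\epsilon\le1/2$, Fano's inequality gives
\begin{equation}
\Delta_m\le H_\Sy(1-N_*/N)^m+H_2(\epsilon).
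\label{eq:model}
\end{equation}

If $fK\le f^{1/4}$, then $(1-\nu)_+^m\ge1-f^{1/4}$, and Eq.~\eqref{eq:attain} follows from $\Delta_m\le H_\Sy$. Otherwise $K^{-1/3}<f^{1/4}$, so $\epsilon\le Cf^{1/4}$ and $N_*/N\ge\min[1,(1-\gamma)\nu]$ with $\gamma=2f^{1/4}$. Convexity and the inequality $mx(1-x)^{m-1}\le1$ on $[0,1]$ give
\begin{equation}
[1-(1-\gamma)\nu]_+^m\le(1-\nu)_+^m+\frac{\gamma}{1-\gamma}.
\end{equation}
Together with Eq.~\eqref{eq:model}, this proves Eq.~\eqref{eq:attain}. For identical subsystems and any fixed accuracy, the same estimates allow $W$ to act separately on blocks whose size does not grow with $N$.

The optimal redundancy of a qubit environment with $0<h<1$ follows. For locally related branches, Eqs.~\eqref{eq:local} and \eqref{eq:attain} show that the best partial information plot and the best redundancy, as $N\to\infty$, are
\begin{equation}
\avg{\chi(\F)}_m=H_\Sy(1-h^m),\qquad R_\delta=\frac{N}{\lceil\ln\delta/\ln h\rceil}.
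\label{eq:plot}
\end{equation}
The second formula holds whenever $\ln\delta/\ln h$ is not an integer. For example, $h=0.8$ and $\delta=0.1$ require eleven spins, and eleven suffice. As $h\to1$ we get $R_\delta\simeq N(1-h)/\ln(1/\delta)$, which is the scaling of Ref.~\cite{ZQZ09} with its best possible coefficient in this class at every $\delta$.

For an unrestricted evolution, Eq.~\eqref{eq:general} at $f=1/R_\delta$ gives
\begin{equation}
R_\delta\le\frac{N\ln(1/h)}{\ln(1/\delta)-\ln\ln[e/(\delta H_\Sy)]-o(1)}
\end{equation}
whenever the denominator is positive. At fixed $\delta$ and $H_\Sy$, the term $o(1)$ vanishes as $R_\delta\to\infty$, uniformly in $N$, $\rho$, and the evolution. Combining this with the model, we find for product initial states of haziness $h$
\begin{equation}
\lim_{\delta\to0}\ \lim_{N\to\infty}\ \sup_{U_0,U_1}\frac{R_\delta\ln(1/\delta)}{N}=\ln\frac1h .
\label{eq:rate}
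\end{equation}
The inner limit may be read as either an upper or a lower limit. No correlated initial state of the same haziness does better.

It is instructive to compare this rate with that of independently coupled spins, all prepared in a state $\rho_r$ with eigenvalues $\lambda_\pm$. By the reduction to classical records, their fragments can be simulated from $m$ uses of a binary symmetric channel with error probability $\lambda_-$. The exactly solved case of Ref.~\cite{ZQZ09}, which is Eq.~\eqref{eq:Ham} at time $\pi/2$ with $\rho_r$ diagonal in $\sigma^x$, realizes this channel. The best rate for independent coupling is thus its Chernoff information, $\xi=-\ln(2\sqrt{\lambda_+\lambda_-})$ \cite{ZRZ14,ZRZ16}. Equation~\eqref{eq:topsoe} gives
\begin{equation}
\frac1{\ln2}\le\frac{\ln(1/h)}{\xi}\le2 ,
\end{equation}
with the lower value approached as $h\to1$ and the upper one as $h\to0$. The gain has a simple reading. The unitary $W$ trades a channel that flips bits for one that erases them. Both have capacity $1-h$, but an observer of the second knows which spins to trust. Zwolak and Zurek \cite{ZZ17} computed the redundancy of such a mixture of perfect and useless records. Our bounds show that it is extremal among environments of the same entropy.

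The gain requires the spins to play different roles. Suppose that $\rho=\rho_r^{\otimes N}$ and that both $U_s$ commute with all permutations of the spins. Each $\rho_s^z$ in our general construction is then permutation invariant. Its marginals coincide and have entropy at least $1-\kappa_z/(N-T)$. Let $N\to\infty$ at fixed $m$. The law of large numbers gives $j/N\to1-h$, while $\avg{-\log_2w_j}=O(\ln N)$ and $\avg{r_s}=1$. By Markov's inequality, $\kappa_z\le N(1-h)+o(N)$ with probability tending to one. The marginals can then be simulated from a binary symmetric channel with error probability $\lambda_--o(1)$. So the solution of Ref.~\cite{ZQZ09} is asymptotically optimal, at every fixed fragment size, among all permutation-invariant evolutions, interacting ones included.

In summary, the entropy of a qubit environment sets a sharp limit on how widely a pointer bit can be recorded. The optimal rate over all purely decohering evolutions is $\ln(1/h)$, and for locally related branches the whole optimal plot is $H_\Sy(1-h^m)$. Correlations and interactions can improve on identical independent spins, but asymptotically only as far as sorting the spins into clean and useless ones does. That sorting was engineered here, and we do not know how closely natural environments approach it. We have also not determined whether the logarithm in Eq.~\eqref{eq:general} can be replaced by a constant, or the best exponent in the error term. Finally, the optimum remains open for pointers with more than two values, and for unrestricted evolutions of subsystems larger than qubits.

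\end{document}
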